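\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\Tm}{T_{\max}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Critical mass on metric graphs]{Critical mass for a Keller--Segel system on compact metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chemotaxis on a network is modeled by one-dimensional Keller--Segel systems, whose solutions do not blow up when the attractant is produced at a linear rate. We study the fully parabolic system with quadratic production, which is the mass-critical rate in dimension one. On every compact metric graph with a vertex of degree one, and in particular on an interval, we prove that the critical mass is exactly $\pi/2$. All solutions of smaller mass are global and bounded, and for every larger mass there are solutions that blow up in finite time. The threshold depends on the topology of the graph. Without vertices of degree one, solutions are bounded for masses below $2\sqrt2\,\pi/3$, and blow-up occurs above mass $\pi$ if the graph has a loop. The proofs do not use a Lyapunov functional. They rest on a family of scalar parabolic equations satisfied by combinations of the signal and the cumulative mass.
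\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{Overview}
The Keller--Segel model \cite{KS} describes cells of density $u$ that move up the gradient of a chemical of concentration $v$, which they secrete themselves. A central question is whether this feedback can concentrate the cells at a point in finite time. Consider, in $n$ space dimensions,
\begin{equation}\label{general}
u_t=\nabla\cdot(\nabla u-u\nabla v),\qquad \tau v_t=\Delta v-v+u^{\gamma}.
\end{equation}
Apart from the term $-v$, this system is invariant under the rescaling $u\mapsto\lambda^{2/\gamma}u(\lambda x,\lambda^2t)$, $v\mapsto v(\lambda x,\lambda^2t)$. The rescaling preserves the mass $\int u$ precisely when $\gamma=2/n$. For $n=2$ this is the classical model, in which mass $4\pi$ separates boundedness from blow-up on smooth bounded domains \cite{NSY,HoW}. On a network one has $n=1$, and the critical production rate is $u^2$.

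Shemtaga, Shen and Sukhtaiev \cite{SSS} developed a local theory on compact metric graphs for general polynomial nonlinearities, and proved global existence for linear production. Their theory does not decide whether the maximal existence time can be finite, or how this depends on the graph. We address both questions for the critical production rate.

\subsection{Description of the model}
Let $\Gamma$ be a connected compact metric graph, and let $\ell_-$ be the length of its shortest edge. A \emph{leaf} is a vertex of degree one. A \emph{loop} is an edge whose two ends coincide. For $\tau>0$ we consider
\begin{equation}\label{ks}
\begin{cases}
u_t=(u_x-uv_x)_x,& x\in\Gamma,\ t>0,\\
\tau v_t=v_{xx}-v+u^2,& x\in\Gamma,\ t>0,\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,
\end{cases}
\end{equation}
with Neumann--Kirchhoff conditions. This means that $u$ and $v$ are continuous at each vertex, and that the inward derivatives of each of them add up to zero there. At a leaf this is the Neumann condition.

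Throughout the paper $u_0\ge0$ is continuous, $v_0\geq0$ is Lipschitz continuous, and
\[
M:=\int_\Gamma u_0\,dx>0 .
\]
The problem has a unique classical solution on a maximal time interval $[0,\Tm)$, see Section \ref{sec:local}. We call the solution \emph{global and bounded} if $\Tm=\infty$ and $u,v\in L^\infty(\Gamma\times(0,\infty))$.

\subsection{Main results}
Our first theorem identifies the critical mass on graphs with a leaf. This class contains all trees, and hence the Neumann problem on an interval.

\begin{theorem}\label{thm1}
Let $\tau=1$ and suppose that $\Gamma$ has a leaf.

(1) If $M<\pi/2$, then the solution of \eqref{ks} is global and bounded.

(2) For every $M>\pi/2$ and every $T>0$ there exist smooth non-negative initial data of mass $M$ for which
\[
\Tm\le T,\qquad \limsup_{t\to\Tm^-}\|u(\cdot,t)\|_{L^\infty(\Gamma)}=\infty .
\]
\end{theorem}

Our second theorem shows that the threshold nearly doubles when there are no leaves.

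\begin{theorem}\label{thm2}
Suppose that $\Gamma$ has no leaves.

(1) If $\tau>0$ and $M<\frac{2\sqrt2}{3}\pi\approx0.943\,\pi$, then the solution of \eqref{ks} is global and bounded.

(2) If $\tau=1$ and $\Gamma$ has a loop, then the conclusion of Theorem \ref{thm1} (2) holds for every $M>\pi$ and $T>0$.
\end{theorem}

For example, on a circle or a dumbbell no solution of mass $2$ blows up. After one attaches a pendant edge of any length, some solutions of mass $2$ do.

\begin{remark}
If the drift is $\chi uv_x$ with $\chi>0$, then $(\sqrt\chi\,u,\chi v)$ solves \eqref{ks}, so all thresholds are divided by $\sqrt\chi$.

We do not settle the case $M=\pi/2$, the exact threshold for $\tau\neq1$, or faster than quadratic production. On graphs without leaves we expect the threshold to be $\pi$, but we prove only what is stated in Theorem \ref{thm2}.
\end{remark}

The value $\pi/2$ has a geometric explanation. Let $\tau=1$, and let $m(x,t)$ be the mass between a leaf and the point $x$ of the adjacent edge. A direct computation shows that $W=e^{-v+im}$ satisfies
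\[
W_t=W_{xx}+v_xW_x+vW .
\]
Thus $W(\cdot,t)$ is a plane curve whose two coordinates solve the same scalar equation, and $v$ is large where the curve is close to the origin. If the decay term $-v$ is omitted, the steady states $u=\lambda\operatorname{sech}\lambda x$, $v=\log u$ on the half-line correspond to straight half-lines. Each of them subtends the angle $\pi/2$ at the origin. A curve that subtends a larger angle is pulled towards the origin, and the main difficulty is to prove that it gets there in finite time. We use this structure through the identity \eqref{key} below.

We now review the related literature. With linear production there is no blow-up on intervals \cite{OY} or on graphs \cite{CC,SSS}. For \eqref{general} with $\tau=1$, Liu and Tao \cite{LT} proved boundedness when $\gamma<2/n$. Winkler \cite{W18} proved blow-up for $\gamma>2/n$ in a parabolic-elliptic simplification. Neither result covers $\gamma=2/n$. Theorem \ref{thm1} (2) shows that the condition of \cite{LT} is optimal for the fully parabolic system in dimension one, even at the endpoint.

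For quasilinear one-dimensional systems with linear production, blow-up is known under supercritical weakening of the diffusion \cite{CL}. In the critical cases treated by Cie\'slak and Fujie \cite{CiF} and by Cao and Fuest \cite{CF}, there is no critical mass. To our knowledge, Theorem \ref{thm1} gives the first critical mass, and the first blow-up result, for a one-dimensional fully parabolic Keller--Segel system with linear diffusion and sensitivity. The usual approach to fully parabolic blow-up \cite{CL,W13} depends on the free energy of the model with linear production, which is not available for \eqref{ks}.

Several ingredients of our proofs are classical. The cumulative mass was introduced into the subject in \cite{JL}. Maximum principles for convex functions of the unknowns of a diagonal system go back to \cite{We,HW}, and two-point maximum principles are used, for example, in \cite{AC}. The role of leaves, and the counting of preimages in Appendix \ref{app}, have counterparts in the work of Adami, Serra and Tilli \cite{AST} on the critical nonlinear Schr\"odinger equation. The constant in Theorem \ref{thm2} (1) comes from an inequality of Sz.-Nagy \cite{Na}.

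\smallskip
{\bf Outline of the paper.} Section \ref{sec2} recalls the local theory and derives the basic identity. Section \ref{sec3} proves the first parts of Theorems \ref{thm1} and \ref{thm2}, and Section \ref{sec4} proves the second parts. Subsections \ref{out3} and \ref{out4} summarize the two arguments. Appendix \ref{app} contains the interpolation inequalities.

\section{Local solutions and an identity for the cumulative mass}\label{sec2}

\subsection{Local theory}\label{sec:local}
We use two results of \cite{SSS}. By \cite[Theorem 1.1]{SSS}, problem \eqref{ks} has a unique maximal classical solution, and this solution is non-negative. If $\Tm<\infty$, then $\|u\|_{L^r}+\|v\|_{W^{1,r}}$ is unbounded as $t\to\Tm$, where $r<\infty$ is a fixed large exponent. By \cite[Theorem 1.3]{SSS}, the Neumann--Kirchhoff heat semigroup satisfies
\begin{equation}\label{heat}
\|e^{t\Delta}\|_{L^r\to L^s}+t^{\frac12}\|\partial_xe^{t\Delta}\|_{L^r\to L^s}+t^{\frac12}\|e^{t\Delta}\partial_x\|_{L^r\to L^s}\le Ct^{-\frac12(\frac1r-\frac1s)}
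\end{equation}
for $0<t\le1$ and $1\le r\le s<\infty$. Duality and the semigroup law extend this to $s=\infty$.

Duhamel's formula and \eqref{heat} show that, for $T<\Tm$, the function $u$ is bounded on $\Gamma\times[0,T]$ and $(u,v)\in C([0,T],L^2\times H^1)$. They also show that $\Tm<\infty$ implies $\limsup_{t\to\Tm}\|u\|_{L^\infty}=\infty$. The vertex conditions give $\int_\Gamma u=M$ for all $t$.

\subsection{The basic identity}
In this subsection $\tau=1$. Let $[0,L]$ be an edge with a leaf at $0$, and put
\[
m(x,t):=\int_0^xu(y,t)\,dy,\qquad \cL:=\partial_t-\partial_x^2+1 .
\]
Then $m_x=u$ and $m_t=m_{xx}-uv_x$.

\begin{lemma}
Let $h=h(m,t)$ be smooth and let $F=v-h(m,t)$. Then
\begin{equation}\label{key}
\cL F=h_m\,u\,F_x+(1+h_{mm}+h_m^2)\,u^2-h-h_t .
\end{equation}
\end{lemma}

\begin{proof}
The equations for $v$ and $m$ give $F_t-F_{xx}=-v+u^2+h_muv_x+h_{mm}u^2-h_t$. Substitute $v=F+h$ and $v_x=F_x+h_mu$.
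\end{proof}

For $\omega>0$ and $|s|<\pi/(2\omega)$, let $h_\omega(s):=\omega^{-1}\log\cos\omega s\le0$. Then
\begin{equation}\label{hom}
1+h_\omega''+(h_\omega')^2=(1-\omega)\big(1+(h_\omega')^2\big).
\end{equation}
The change of sign at $\omega=1$ is the source of the threshold $\pi/2$.

\begin{lemma}\label{upper}
Let $\omega>1$ and $\mu\ge0$. Suppose that $F=v-h_\omega(m-\mu)$ is defined on $[x_-,x_+]\times[t_0,t_1]$. Let $\zeta\in C^2[x_-,x_+]$ and put
\[
C_\zeta:=\max\Big(|\zeta''|+\frac{(\zeta')^2}{4(\omega-1)}\Big).
\]
If $x_-=0$, assume that $\mu=0$ and $\zeta'(0)=0$. Then, for $t>t_0$,
\begin{equation}\label{upperineq}
F_t+v\le C_\zeta
\end{equation}
at every local maximum of $F(\cdot,t)-\zeta$ that lies in $(x_-,x_+)$ or at the leaf. Consequently, $F-\zeta-(C_\zeta+1)t$ attains its maximum at $t=t_0$ or on a lateral side other than the leaf.
\end{lemma}

\begin{proof}
At such a point $F_x=\zeta'$ and $F_{xx}\le\zeta''$. This also holds at the leaf, where $F_x=\zeta'=0$. By \eqref{key} and \eqref{hom},
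\[
F_t+v\le\zeta''+h_\omega'u\,\zeta'-(\omega-1)(h_\omega'u)^2\le C_\zeta .
\]
The last assertion follows because $v\ge0$.
\end{proof}

We also record an elementary inequality. If $0\le v\le V$ on some region and $V\geq 1$, then on that region
\begin{equation}\label{Phi}
\Phi:=v-\frac{v^2}{4V}\in[0,V],\qquad \Phi_t-\Phi_{xx}\ge\frac{u^2+v_x^2}{2V}-V .
\end{equation}

\section{Global boundedness below the critical mass}\label{sec3}

\subsection{Outline of the proof}\label{out3}
We first derive an $L^2$ identity, valid for all $\tau>0$. Together with a sharp interpolation inequality it proves Theorem \ref{thm2} (1). Near a leaf this identity does not reach the mass $\pi/2$, so there we use Lemma \ref{upper}. Combining the two tools, we show that $v$ is bounded, and then that no mass concentrates at the leaves. After that the $L^2$ estimate closes on the whole graph.

\subsection{Norm estimates}
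By a \emph{cutoff} we mean a smooth function $\eta:\Gamma\to[0,1]$ that is constant near each vertex. Integrals without limits are taken over $\Gamma$.

\begin{lemma}
Let $\tau>0$, let $\eta$ be a cutoff, and put $y_\eta:=\int\eta^2(u^2+\frac\tau2v_x^2)$. Then
\begin{equation}\label{energy}
y_\eta'+\int\eta^2\big(2u_x^2+v_x^2+(v_{xx}+u^2)^2\big)=\int\eta^2u^4+\int(\eta^2)''\Big(u^2+\frac12v_x^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
We integrate by parts. All vertex terms vanish, because $\eta,u,v,v_t$ are continuous and $u,v$ satisfy the Kirchhoff condition. This gives
\begin{align*}
\frac d{dt}\int\eta^2u^2&=-\int\eta^2(2u_x^2+u^2v_{xx})-\int(\eta^2)'(2uu_x-u^2v_x),\\
\frac\tau2\frac d{dt}\int\eta^2v_x^2&=-\int\eta^2\big(v_{xx}^2+u^2v_{xx}+v_x^2\big)-\int(\eta^2)'(v_xv_{xx}+u^2v_x).
\end{align*}
Add the two identities and integrate the terms containing $(\eta^2)'$ by parts.
\end{proof}

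\begin{lemma}\label{crit}
Let $\tau>0$. Suppose that $\int u^4\le\kappa\int u_x^2+C$ on $(0,\Tm)$, where $\kappa<2$ and $C$ are constants. Then the solution is global and bounded.
\end{lemma}

\begin{proof}
Take $\eta\equiv1$ in \eqref{energy}. Since $\int u^2\le C\int u_x^2+C$, we obtain $y_1'+cy_1\le C$ with $c>0$. Hence $u^2$ and $uv_x$ are bounded in $L^1$, and so is $v$. Now apply Duhamel's formula on time intervals of length at most one, together with \eqref{heat}. This bounds, uniformly in time, first $u$ in every $L^s$ with $s<\infty$, then $v$ in every $W^{1,s}$, and finally $u$ in $L^\infty$.
\end{proof}

\subsection{Estimates on graphs with leaves}
In this subsection $\tau=1$, $M<\pi/2$, and $\Gamma$ has a leaf. Fix $\omega\in(1,\pi/(2M))$ and put $H:=-h_\omega(M)$. On each edge ending at a leaf, the function $F=v-h_\omega(m)$ satisfies $v\le F\le v+H$. Let $a:=\ell_-/4$, and let $B_r$ be the set of points at distance less than $r$ from a leaf.

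If a cutoff $\eta$ vanishes at all leaves, then Lemma \ref{interp} (1) and the inequality $\frac9{16}M^2<\frac32$ give
\begin{equation}\label{sub}
\int\eta^2u^4\le M\|\eta u^{3/2}\|_{L^\infty}^2\le\frac32\int\eta^2u_x^2+C_\eta\int u^2 .
\end{equation}

\begin{lemma}\label{vbound}
The function $v$ is bounded on $\Gamma\times[0,\Tm)$.
\end{lemma}

\begin{proof}
Fix $T<\Tm$ and let $V$ be the maximum of $v$ on $\Gamma\times[0,T]$. We may assume that $V\ge1$. All constants below are independent of $T$.

\emph{Case 1: $V$ is attained in $B_a$.} On the corresponding edge choose $\zeta\ge0$ with $\zeta=0$ on $[0,a]$ and $\zeta(2a)=H+1$. The maximum of $F-\zeta$ over $[0,2a]\times[0,T]$ is at least $V$, whereas $F-\zeta\le V-1$ at $x=2a$. So the maximum is attained either at $t=0$, or at a point where $F_t\ge0$ and \eqref{upperineq} holds. Therefore $V\le\max\{\|v_0\|_{L^\infty},C_\zeta\}+H$.

\emph{Case 2: $V$ is attained outside $B_a$.} Let $J\subset[0,T]$ denote any interval of length at most one. Integrating \eqref{Phi} gives
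\[
\int_J\int(u^2+v_x^2)\le CV^2 .
\]
Let $\eta$ vanish at the leaves and equal $1$ on $\Gamma':=\Gamma\setminus B_{a/2}$. By \eqref{energy} and \eqref{sub},
\[
y_\eta'+y_\eta+\frac12\int\eta^2u_x^2\le C\int(u^2+v_x^2).
\]
Hence $y_\eta\le CV^2$ and $\int_J\int\eta^2u_x^2\le CV^2$. The second inequality in \eqref{sub} now yields
\[
\int_J\|u\|_{L^\infty(\Gamma')}^3\,dt\le CV^2 .
\]
Let $z$ solve $\cL z=\mathbf 1_{\Gamma'}u^2$ on $\Gamma$, with zero initial data and Neumann--Kirchhoff conditions. By \eqref{heat} and H\"older's inequality,
\[
0\le z\le CM\int_0^te^{-(t-s)}\big(1+(t-s)^{-1/2}\big)\|u(\cdot,s)\|_{L^\infty(\Gamma')}\,ds\le CV^{2/3}.
\]
Let $\psi$ solve $\psi''=\psi$ on $\Gamma'$, with the value $1$ at the cut points and Neumann--Kirchhoff conditions at the vertices. By the strong maximum principle, $\psi\le\kappa_0<1$ outside $B_a$. Since $\cL(v-z)=0$ inside $\Gamma'$, comparison gives $v-z\le\|v_0\|_{L^\infty}+V\psi$ there. Thus
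\[
V\le\|v_0\|_{L^\infty}+\kappa_0V+CV^{2/3},
\]
which bounds $V$.
\end{proof}

In what follows, $\cK(x,t):=(4\pi t)^{-1/2}e^{-x^2/4t}$.

\begin{lemma}\label{noconc}
At each leaf, $\sup_{t<\Tm}m(\rho,t)\to0$ as $\rho\to0$.
\end{lemma}

\begin{proof}
Let $V\ge1$ be a bound for $v$, and fix $0<t_1<\min\{\Tm,1\}$. Since $u$ is bounded for $t\le t_1$, we only need to consider $t\in(t_1,\Tm)$. No constant below depends on $t$.

Let $\varphi$ be a smooth non-negative function that equals $1$ on $[0,a]$ and vanishes near $2a$. Multiply \eqref{Phi} at time $s$ by $\varphi(x)\cK(x,t-s)$ and integrate over $(0,2a)\times(t-t_1,t)$. Since $\Phi$ is bounded, we obtain
\[
\int_0^{t_1}\int_0^a\cK(x,s)\,(u^2+v_x^2)(x,t-s)\,dx\,ds\le C .
\]
Let $\eps\in(0,1)$ and $r_0:=\min\{a,\sqrt{t_1}\}$. Substitute $s=\eps r^2$, and note that $\cK(x,\eps r^2)\ge c_\eps/r$ for $x\le r$. This gives
\[
\int_0^{r_0}\Big(r\int_0^r(u^2+v_x^2)(x,t-\eps r^2)\,dx\Big)\frac{dr}r\le C_\eps .
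\]
Hence the expression in parentheses is at most $\eps^2$ for some $r\in[r_1,r_0]$, where $r_1=r_1(\eps)>0$. Put $t_0:=t-\eps r^2$ and $v_*:=v(0,t_0)$. By the Cauchy--Schwarz inequality,
\[
m(\cdot,t_0)\le\eps,\qquad |v(\cdot,t_0)-v_*|\le\eps\qquad\text{on }[0,r].
\]
Apply Lemma \ref{upper} on $[0,r]\times[t_0,t]$ with $\zeta=(V+H+1)x^2/r^2$. Since $C_\zeta\le Cr^{-2}$, we get
\[
F(x,t)\le v_*+C\eps+Cx^2/r^2,
\]
with $C$ independent of $\eps$ and $r$. On the other hand, $v_t-v_{xx}\ge-V$. Comparison with $v_*-\eps-Vx^2/r^2-3V(s-t_0)/r^2$ on the same rectangle gives
\[
v(x,t)\ge v_*-C\eps-Cx^2/r^2 .
\]
Finally, $F-v=-h_\omega(m)\ge m^2/2$. Therefore $m(x,t)^2\le C\eps$ for $x\le\sqrt\eps\,r_1$.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} (1) and \ref{thm2} (1)}

\begin{proof}[Proof of Theorem \ref{thm1} (1)]
By Lemma \ref{noconc}, choose $\rho$ such that $\int_{B_\rho}u\le1/(3M)$ for all $t$. Take cutoffs with $\eta^2+\tilde\eta^2=1$, where $\eta$ vanishes at the leaves and $\tilde\eta$ is supported in $B_\rho$. Lemma \ref{interp} (1) with $N=1$ gives
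\[
\int\tilde\eta^2u^4\le\frac1{3M}\|\tilde\eta u^{3/2}\|_{L^\infty}^2\le\frac32\int\tilde\eta^2u_x^2+C\int u^2 .
\]
Add this to \eqref{sub} and use the interpolation inequality $C\int u^2\le\frac14\int u_x^2+C'$, which holds for fixed mass. The hypothesis of Lemma \ref{crit} follows with $\kappa=7/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (1)]
Combine Lemmas \ref{crit} and \ref{interp} (2).
\end{proof}

\section{Finite-time blow-up above the critical mass}\label{sec4}

\subsection{Outline of the proof}\label{out4}
Throughout this section $\tau=1$. We place slightly more than $\pi/2$ units of mass on a narrow hill of $v$ at a leaf.

We first show that near the leaf $v$ differs by a bounded function from the heat potential $\hat v$ of a positive source located at the leaf. The bound does not depend on the size of $v$. Two comparison arguments then reinforce each other. If a supercritical mass stays within distance $\ell$ of the leaf, then $\hat v$ grows there at a rate of order $\ell^{-2}$. Sustained growth makes $\hat v$ steep, and a steep $\hat v$ gathers almost all of that mass within distance $\ell/2$. The losses of mass are summable, so a regular solution cannot keep a supercritical mass within distance $\ell$ for a time much longer than $\ell^2$.

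The same fact limits the strength of the source. Hence the rest of the graph is essentially unaffected for a short time, which closes a continuity argument.

\subsection{Initial data and admissible times}
Let $[0,L]$ be an edge with a leaf at $0$, and put $a:=L/9$ and $b:=6a$. Define
\[
\mu_j:=\frac\pi2+j\delta,
\]
where $\delta\in(0,\frac1{100}]$ is so small that $\mu_5<M$. Fix the following smooth non-negative functions:
\begin{itemize}
\item an even function $U$ supported in $[-1,1]$, with $\int_0^1U=\mu_5$;
\item a function $u_1$ supported in $(7a,8a)$, with $\int u_1=M-\mu_5$;
\item non-increasing functions $\varphi_\pm$, where $\varphi_-$ falls from $1$ to $0$ on $[5a,6a]$ and $\varphi_+$ does so on $[6a,7a]$.
\end{itemize}
The initial data vanish on the other edges, and on $[0,L]$ they are
\begin{equation}\label{data}
u_0(x)=\sigma^{-1/2}U(x/\sqrt\sigma)+u_1(x),\qquad v_0(x)=Ae^{-x^2/4\sigma}\varphi_+(x).
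\end{equation}

Let $z$ solve $\cL z=u^2$ on $(0,b)\times(0,\Tm)$ with zero initial and Dirichlet data. Then $0\le z\le v$, and $S(t):=z_x(0,t)\ge0$ is continuous. Define a positive measure on the time axis by
\[
d\nu:=A\sqrt{\pi\sigma}\,\delta_{-\sigma}+\mathbf 1_{\{s>0\}}e^sS(s)\,ds,
\]
where $\delta_{-\sigma}$ is the Dirac mass at $-\sigma$. For $x\ge0$ put
\begin{equation}\label{wdef}
w(x,t):=\int_{[-\sigma,t)}2\cK(x,t-s)\,d\nu(s),\qquad \hat v:=e^{-t}w .
\end{equation}
Then $w$ is caloric for $x>0$, that is, it solves the heat equation. Moreover, $\hat v(\cdot,0)=v_0$ on $[0,b]$, $\hat v_x(0+,t)=-S(t)$, and
\begin{equation}\label{qdef}
q(x,t):=-w_x(x,t)=\int_{[-\sigma,t)}\frac{x}{2\sqrt\pi\,(t-s)^{3/2}}\,e^{-\frac{x^2}{4(t-s)}}\,d\nu(s)\ge0 .
\end{equation}

\begin{definition}
Let $C_1\ge1$. A time $t_*\in(0,\Tm)$ with $t_*\le\sigma$ is \emph{admissible} if
\begin{equation}\label{adm}
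v(b,t)\le C_1,\qquad \hat v(b,t)\le1,\qquad \mu_4\le m(b,t)\le\mu_6\qquad\text{for }0\le t\le t_* .
\end{equation}
\end{definition}

The parameters are chosen in the following order. First $C_1$ is fixed in Lemma \ref{close}, in terms of $\Gamma$ and the objects chosen before \eqref{data}. Next, $A$ is taken large. Finally, $\sigma$ is taken small; in particular $\sigma\le\frac1{10}$ and $4\sqrt\sigma\le a$. The constants $c$, $C$, $c_1$, $C_j$ and $N_0$ below never depend on $A$, $\sigma$ or $t_*$.

In Subsections \ref{sec:red}--\ref{sec:away}, $t_*$ is admissible and all times lie in $[0,t_*]$.

\subsection{Reduction to a point source}\label{sec:red}

\begin{lemma}\label{mono}
Let $C_2:=C_1+2$. Then $v_x\le2u$ at every point of $(0,b)\times(0,t_*]$ at which $v>C_2$.
\end{lemma}

\begin{proof}
Let $\beta(t):=\frac\pi4+\frac t2$, $h:=\log\cos(m-\beta(t))$ and $F:=v-h$. On $[0,b]$ we have $|m-\beta|\le1$, so $-1\le h\le0$ and $|h_m|\le2$. Since $1+h_{mm}+h_m^2=0$, identity \eqref{key} becomes
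\[
\cL F=h_muF_x-g,\qquad g:=h+\tfrac12\tan(m-\beta).
\]
Here $|g|\le2$ and $g_m=\frac12(\tan(m-\beta)-1)^2\ge0$, so $g$ is non-decreasing in $x$. Furthermore,
\[
F_x(0,t)=-u\tan\beta\le0,\qquad F(b,t)<C_2 .
\]

At $t=0$ the function $F$ is non-increasing on $[0,b]$. Indeed, $F_x=v_0'-h_mu_0$ with $v_0'\le0$, and $h_m\ge0$ where $m\le\pi/4$. Where $m>\pi/4$ and $u_0>0$, the ratio $x/\sqrt\sigma$ lies in a fixed compact subset of $(0,1]$. There $|v_0'|\ge cA\sigma^{-1/2}\ge2u_0$, provided that $A$ is large.

We claim that
\[
\Xi:=F(x',t)-\max\{F(x,t),C_2\}\le0\qquad\text{for }0\le x\le x'\le b .
\]
Suppose instead that $\Xi$ has a positive maximum at $(x,x',t)$. Then $t>0$ and $x<x'<b$, and we may assume that $x$ minimizes $F(\cdot,t)$ on $[0,x']$. The point $x'$ is a local maximum of $F(\cdot,t)$, so
\[
F_t(x')\le-F(x')-g(x')<0 .
\]
At $x$ we have $F_x=0$ and $F_{xx}\ge0$. This is also true if $x=0$, because $F_x(0,t)\le0$. Hence $F_t(x)\ge-F(x)-g(x)$, and
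\[
F_t(x')-F_t(x)\le-\big(F(x')-F(x)\big)<0 .
\]
Thus both $F(x')-C_2$ and $F(x')-F(x)$ are larger at slightly earlier times. Since $\Xi$ is their minimum, this contradicts maximality.

The claim shows that $F_x\le0$ wherever $F>C_2$. As $F\ge v$ and $v_x=F_x+h_mu$, the lemma follows.
\end{proof}

\begin{proposition}\label{point}
There is a constant $C_0\ge C_1$, depending only on $C_1$, such that
\begin{equation}\label{approx}
|v-\hat v|\le C_0\qquad\text{on }[0,b]\times[0,t_*].
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi:=e^{4(2-m)}$, so that $1\le\psi\le e^8$. Wherever $v_x\le2u$,
\[
\cL(z+\psi)=u^2-16\psi u^2+4\psi uv_x+\psi\le\psi .
\]
Suppose that the maximum of $z+\psi$ exceeds $C_3:=C_2+e^8$. At the maximum point $v\ge z>C_2$. So the point is not on the parabolic boundary, and Lemma \ref{mono} applies. But there $\cL(z+\psi)\ge z+\psi>\psi$, a contradiction. Hence $0\le z\le C_3$.

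The function $v-z-\hat v$ is annihilated by $\cL$. It vanishes at $t=0$, has zero derivative at $x=0$, and lies in $[-1,C_1]$ at $x=b$. By the maximum principle it lies in $[-1,C_1]$ everywhere. Take $C_0:=C_1+C_3$.
\end{proof}

\subsection{Concentration estimates}
In the next two lemmas we compare $F=v-h(m)$ with a function $G$ on a set of the form $\{m<\mu\}\subset[0,\ell]\times[t_0,t_1]$, where $m(\ell,t)\ge\mu$ and $h(m)\to-\infty$ as $m\to\mu$. The minimum of $F-G$ over this set is attained. If it is negative and is attained at a point with $x>0$ and $t>t_0$, then at this point
\begin{equation}\label{touch}
F_x=G_x,\qquad \cL F<\cL G .
\end{equation}

\begin{lemma}\label{gather}
Let $\ell\le b$ and $\mu\in[\mu_1,\mu_4]$, and suppose that $m(\ell,t)\ge\mu$ for $t\in[t_0,t_1]$. Let $k$ be caloric on $[0,\ell]\times[t_0,t_1]$ and satisfy
\[
k_x\le q\ \text{ for }x>0,\qquad k(0,t)\le0,\qquad k(x,t_0)\le0\ \text{ whenever }m(x,t_0)<\mu .
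\]
Then $m\ge\mu-C_4e^{-k/2}$ wherever $k\ge0$, with $C_4:=2e^{2C_0}$.
\end{lemma}

\begin{proof}
Take $h=\log\frac{\mu-m}2\le0$, for which $1+h''+(h')^2=1$. Let $G:=\hat v+e^{-t}k-C_0$. Then $G_x\le0$ and $\cL G\le0$. By \eqref{approx}, $F\ge G$ wherever $k\le0$, in particular at $x=0$ and at $t=t_0$. At a point where $F_x=G_x$, identity \eqref{key} gives
\[
\cL F=h'uG_x+u^2-h\ge0 .
\]
So \eqref{touch} is impossible, and $F\ge G$ everywhere. By \eqref{approx}, this implies $-h\ge e^{-t}k-2C_0$. The assertion follows since $e^{-t}\ge\frac12$.
\end{proof}

We apply this lemma in two ways. First, take $\ell=b$, $\mu=\mu_4$, $t_0=0$, and
\[
k=A\Big(\frac1{\sqrt2}-\sqrt{\frac{\sigma}{\sigma+t}}\;e^{-\frac{x^2}{4(\sigma+t)}}\Big).
\]
Then $k_x$ is the contribution of the atom of $\nu$ to \eqref{qdef}. We have $k(0,t)\le0$ for $t\le\sigma$, and $k(x,0)\le0$ for $x\le\sqrt\sigma$, so the hypotheses hold. At $\ell_0:=4\sqrt\sigma$ we have $k\ge A/2$. For large $A$ we conclude that
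\begin{equation}\label{retain}
m(\ell_0,t)\ge\mu_3\qquad\text{for }0\le t\le t_* .
\end{equation}

Second, let $\ell$ and $\mu$ be as in the lemma, and suppose that $m(\ell,\cdot)\ge\mu$ and $q\ge\Lambda x$ on $[0,\ell]\times[t_1-\theta,t_1]$, where $\Lambda\geq 0$. With $\kappa:=\ell/\theta$, the function
\[
k=\Lambda\kappa^{-2}e^{-\kappa\ell}\big(e^{\kappa^2(t-t_1)}\cosh\kappa x-1\big)
\]
satisfies the hypotheses for $t_0=t_1-\theta$. Hence
\begin{equation}\label{drift}
m(x,t_1)\ge\mu-C_4\exp\Big(-\frac14\Lambda x^2e^{-\ell^2/\theta}\Big),\qquad 0\le x\le\ell .
\end{equation}

The next lemma is where the mass must exceed $\pi/2$.

\begin{lemma}\label{growth}
There are $c_1,C_5>0$ with the following property. If $\ell\le b$ and $m(\ell,t)\ge\mu_1$ for $t\in[t_0,t_1]$, then
\[
w(0,t_1)\ge w(\ell,t_0)+c_1\frac{t_1-t_0}{\ell^2}-C_5 .
\]
\end{lemma}

\begin{proof}
Let $\omega:=\pi/(2\mu_1)<1$, $h:=h_\omega$ and $c_1:=(1-\omega)/4$. Define
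\[
G:=e^{-t}\Big(w(\ell,t_0)+\frac{c_1}{\ell^2}\big((x+\ell)^2-4\ell^2+t-t_0\big)\Big)-C_0 .
\]
Then $0<G_x\le4c_1e^{-t}/\ell$ and $\cL G\le-c_1e^{-t}/\ell^2$.

At $t=t_0$ we have $G\le\hat v-C_0\le v\le F$, because $w$ is non-increasing in $x$. The minimum of $F-G$ is not attained at $x=0$ with $t>t_0$, since $F_x=0<G_x$ there. At a point where $F_x=G_x$, identities \eqref{key} and \eqref{hom} give
\[
\cL F\ge h'uG_x+(1-\omega)(h'u)^2\ge-\frac{G_x^2}{4(1-\omega)}\ge-\frac{c_1e^{-t}}{\ell^2}\ge\cL G .
\]
So \eqref{touch} is impossible, and $F\ge G$. Evaluate this at $(0,t_1)$, where $F=v\le\hat v+C_0$. We obtain the assertion with $C_5:=4C_0+1$.
\end{proof}

\begin{lemma}\label{steep}
There are $c,C>0$ with the following property. Let $\ell\le b$ and $R\ge C\ell$, and suppose that $m(\ell,s)\ge\mu_1$ for $s\in[t-2\ell^2-R^2,t]$. Then
\[
q(x,t)\ge c\,\frac R\ell\cdot\frac{x}{\ell^2},\qquad 0<x\le\ell .
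\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $t'\in[t-2\ell^2,t]$. By Lemma \ref{growth} and the monotonicity of $w$ in $x$,
\[
w(x,s)\le w(0,t')+C_5-c_1\frac{t'-s}{\ell^2}\qquad\text{for }x\ge\ell,\ \ t'-R^2\le s\le t' .
\]
Therefore, on the parabolic boundary of $[\ell,\ell+2R]\times[t'-R^2,t']$, the function $w$ lies below the caloric function
\[
w(0,t')+C_5-\frac{c_1}{2\ell^2}\Big(t'-s+\frac12(x-\ell)(2R+\ell-x)\Big).
\]
The same inequality then holds at $(2\ell,t')$. If $R/\ell$ is large, this gives
\begin{equation}\label{contrast}
w(0,t')-w(2\ell,t')\ge\frac{c_1R}{4\ell}-C_5\ge\frac{c_1R}{8\ell}.
\end{equation}

\emph{Step 2.} We claim that for $0<x\le\ell$,
\begin{equation}\label{harnack}
\int_{t-2\ell^2}^{t-\ell^2}\big(w(0,t')-w(2\ell,t')\big)\,dt'\le C\ell^4\,\frac{q(x,t)}x .
\end{equation}
Both sides are integrals against $\nu$, so it suffices to compare the kernels at a source time $t-\lambda$. The left kernel vanishes unless $\lambda\ge\ell^2$. For $s>0$,
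\[
2\cK(0,s)-2\cK(2\ell,s)\le\min\{s^{-1/2},\ell^2s^{-3/2}\}.
\]
Integrating over $s\in(\lambda-2\ell^2,\lambda-\ell^2)\cap(0,\infty)$ shows that the left kernel is at most $C\ell^4\lambda^{-3/2}$. By \eqref{qdef}, the kernel of $q(x,t)/x$ is at least $c\lambda^{-3/2}$ for $\lambda\ge\ell^2$. This proves \eqref{harnack}, and the lemma follows from \eqref{contrast}.
\end{proof}

\begin{proposition}\label{nostay}
There is $N_0\ge1$ for which the following is impossible: $\ell\le b$, $N_0\ell^2\le t_*$, and
\[
m(\ell,t)\ge\mu_2\qquad\text{for all }t\in[t_*-N_0\ell^2,t_*].
\]
\end{proposition}

\begin{proof}
Suppose that $m(\ell,\cdot)\ge\mu$ on $[t_*-N\ell^2,t_*]$, where $\mu\in[\mu_1,\mu_2]$ and $N\ge12$ is large. Lemma \ref{steep} with $R=\ell\sqrt N/2$ gives
\[
q\ge c\sqrt N\,x/\ell^2\qquad\text{for }x\le\ell,\quad t\ge t_*-\Big(\frac{3N}4-2\Big)\ell^2 .
\]
Now apply \eqref{drift} with $\theta=\ell^2$ and $x=\ell/2$. We obtain
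\[
m(\ell/2,t)\ge\mu-C_4e^{-c\sqrt N}\qquad\text{for }t\ge t_*-\frac{N\ell^2}2=t_*-2N\Big(\frac\ell2\Big)^2 .
\]
So the hypothesis reproduces itself with $(\ell,N,\mu)$ replaced by $(\ell/2,\,2N,\,\mu-C_4e^{-c\sqrt N})$.

Choose $N_0$ so large that $C_4\sum_{j\ge0}e^{-c\sqrt{2^jN_0}}\le\delta$. Starting from $(\ell,N_0,\mu_2)$, induction gives $m(2^{-j}\ell,t_*)\ge\mu_1$ for all $j$. This is absurd, since $u(\cdot,t_*)$ is bounded.
\end{proof}

\begin{lemma}\label{source}
There is $C_6$ such that
\begin{equation}\label{nubound}
\nu_\theta:=\nu([-\sigma,t_*-\theta])\le C_6\,\sigma^{3/2}\theta^{-1}e^{72\sigma/\theta},\qquad 0<\theta\le t_* .
\end{equation}
Moreover, if $\sigma$ is small, then $\hat v\le\frac12$ on $[a,\infty)\times[0,t_*]$.
\end{lemma}

\begin{proof}
Let $t\ge t_*-\theta/2$. For the source times $s$ counted in $\nu_\theta$ we have $\theta/2\le t-s\le2\sigma$. Since $\ell_0^2=16\sigma$, formula \eqref{qdef} gives
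\[
q\ge\Lambda x\quad\text{for }x\le\ell_0,\qquad \Lambda:=c\,\nu_\theta\,\sigma^{-3/2}e^{-8\sigma/\theta}.
\]
Put $\ell:=\sqrt{\theta/(4N_0)}\le\ell_0$. In view of \eqref{retain}, we may apply \eqref{drift} on $[0,\ell_0]$, over time intervals of length $\theta/4=N_0\ell^2$. This yields
\[
m(\ell,t)\ge\mu_3-C_4\exp\Big(-\frac{\Lambda\theta}{16N_0}e^{-64\sigma/\theta}\Big)\qquad\text{for }t\in[t_*-N_0\ell^2,t_*].
\]
By Proposition \ref{nostay}, the subtracted term exceeds $\delta$. This proves \eqref{nubound}.

Now let $x\ge a$ and $\theta_j:=2^{-j}t_*$. Split \eqref{wdef} into the atom and the parts on which $\theta_j\le t_*-s\le2\theta_j$, $j\ge1$. By \eqref{nubound},
\[
w(x,t_*)\le Ae^{-a^2/8\sigma}+C_6\sum_{j\ge1}\Big(\frac\sigma{\theta_j}\Big)^{3/2}\exp\frac{72\sigma-a^2/8}{\theta_j}.
\]
The right-hand side tends to zero as $\sigma\to0$, uniformly in $t_*\le\sigma$. Since every smaller positive time is also admissible, the second assertion follows.
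\end{proof}

\subsection{Estimates away from the leaf}\label{sec:away}

\begin{lemma}\label{close}
The constant $C_1$ can be chosen so that, for large $A$ and then for small $\sigma$, all inequalities in \eqref{adm} are strict whenever $t_*$ is admissible.
\end{lemma}

\begin{proof}
Lemma \ref{source} gives $\hat v(b,t)<1$. The constants $K_j$ in this proof depend only on $\Gamma$ and on the objects chosen before \eqref{data}. In particular, they do not depend on $C_1$.

\emph{Step 1: a bound for $v$ on $[2a,5a]$.} By \eqref{retain} and \eqref{adm}, $\mu_3\le m\le\mu_6$ on $[a,b]$. Hence $F:=v-h_2(m-\mu_4)$ satisfies $v\le F\le v+1$ there. By \eqref{approx} and Lemma \ref{source}, $v\le C_0+1$ at $x=a$ and at $x=b$.

Choose $\zeta\ge0$ with $\zeta=0$ on $[2a,5a]$ and $\zeta(a)=\zeta(b)=C_0+2$. For small $\sigma$ we have $v_0\le1$ on $[a,b]$, and Lemma \ref{upper} gives
\[
v\le2+(C_\zeta+1)\sigma\le3\qquad\text{on }[2a,5a]\times[0,t_*].
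\]
Now test \eqref{Phi}, with $V=3$, against a fixed cutoff that is supported in $(2a,5a)$ and equals $1$ on $Z:=[3a,4a]$. We obtain
\begin{equation}\label{zone}
\int_0^{t_*}\int_Z(u^2+v_x^2)\le K_1 .
\end{equation}

\emph{Step 2: an $L^2$ bound on the rest of the graph.} Let $\eta$ be a cutoff that vanishes on $[0,3a]$ and equals $1$ on $\Gamma':=\Gamma\setminus[0,4a)$. For small $\sigma$,
\[
y_\eta(0)\le K_2:=1+\int u_1^2 .
\]
Since $\int_Zu\le3\delta$ and $\eta(3a)=0$, the Cauchy--Schwarz inequality gives
\[
\int_Z\eta^2u^4\le3\delta\Big(\int_Z|(\eta u^{3/2})_x|\Big)^2\le\int_Z\eta^2u_x^2+C\int_Zu^2 .
\]
The Gagliardo--Nirenberg inequality on the edges of $\Gamma'$ gives
\[
\int_{\Gamma'}u^4\le\int_{\Gamma'}u_x^2+C(1+y_\eta)^3 .
\]
The constants in these two inequalities depend only on $\eta$ and $\Gamma'$. Inserting them into \eqref{energy}, we find
\[
y_\eta'\le K_3(1+y_\eta)^3+K_3\int_Z(u^2+v_x^2).
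\]
Put $K_4:=K_2+K_1K_3+1$. If $K_3(1+K_4)^3\sigma<1$, then \eqref{zone} implies that $y_\eta\le K_4$ on $[0,t_*]$.

\emph{Step 3: conclusion.} By Steps 1 and 2,
\[
v(b,t)\le v(5a,t)+\int_{5a}^b|v_x|\le3+\sqrt{2aK_4}.
\]
We therefore fix $C_1:=4+\sqrt{2aK_4}$.

The derivatives of $\varphi_\pm$ are supported in $\Gamma'$, so
\[
\Big|\frac d{dt}\int_0^L\varphi_\pm u\Big|=\Big|\int_0^L(\varphi_\pm''u+\varphi_\pm'uv_x)\Big|\le K_5 .
\]
Both integrals $\int_0^L\varphi_\pm u$ equal $\mu_5$ at $t=0$, and $m(b,t)$ lies between them. Hence $|m(b,t)-\mu_5|\le K_5\sigma<\delta$ for small $\sigma$.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} (2) and \ref{thm2} (2)}

\begin{proof}[Proof of Theorem \ref{thm1} (2)]
Fix $C_1$ as in Lemma \ref{close}. Take $A>C_6e^{72}$ so large that Lemma \ref{mono} and \eqref{retain} hold. Then take $\sigma\le T$ so small that Lemmas \ref{source} and \ref{close} apply and the inequalities \eqref{adm} are strict at $t=0$.

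Suppose that $\Tm>\sigma$. By continuity, small positive times are admissible, and the set of admissible times is closed in $(0,\sigma]$. By Lemma \ref{close} it is also open. Hence $t_*=\sigma$ is admissible, and \eqref{nubound} with $\theta=\sigma$ gives
\[
A\sqrt{\pi\sigma}\le C_6e^{72}\sqrt\sigma .
\]
This contradicts the choice of $A$. So $\Tm\le\sigma\le T$, and $\|u\|_{L^\infty}$ is unbounded by Section \ref{sec:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (2)]
Parametrize the loop by $[-L,L]$. On $[0,L]$ take the data \eqref{data}, with $M$ replaced by $M/2>\pi/2$. Extend them evenly to the loop, and by zero to the other edges.

The reflection of the loop is an automorphism of $\Gamma$. By uniqueness the solution stays even on the loop, so $u_x=v_x=0$ at $x=0$. Therefore all arguments on $[0,L]$ apply without change. The remainder of the graph enters only in Step 2 of Lemma \ref{close}. There we extend $\eta$ and $Z$ evenly, which affects only the constants $K_j$.
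\end{proof}

\appendix
\section{Interpolation inequalities on metric graphs}\label{app}

Here $H^1(\Gamma)$ consists of the continuous functions on $\Gamma$ that belong to $H^1$ on each edge.

\begin{lemma}\label{count}
Let $g\in H^1(\Gamma)$ be non-negative and vanish at all leaves. Then every value $s$ with $\ell_-^{-1}\int g<s<\max g$ is attained at least twice.
\end{lemma}

\begin{proof}
A component of $\{g>s\}$ has length less than $\ell_-$ and contains no leaf. It is therefore an open interval, or an open star around a vertex of degree at least two. Its ends are distinct points, since every cycle has length at least $\ell_-$. At each of them $g=s$.
\end{proof}

\begin{lemma}\label{interp}
Let $u\in H^1(\Gamma)$ be non-negative with $\int u=M$.

(1) For every cutoff $\eta$,
\[
\|\eta u^{3/2}\|_{L^\infty}\le M^{1/2}\Big(\frac3{2N}\|\eta u_x\|_{L^2}+C_\eta\|u\|_{L^2}\Big),
\]
where $N=1$ in general, and $N=2$ if $\eta$ vanishes at all leaves.

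(2) If $\Gamma$ has no leaves and $M<2\sqrt2\,\pi/3$, then there are $\kappa<2$ and $C$, depending only on $M$ and $\Gamma$, such that $\int u^4\le\kappa\int u_x^2+C$.
\end{lemma}

\begin{proof}
(1) Let $g=\eta u^{3/2}$. The coarea formula, together with Lemma \ref{count} when $N=2$, gives
\[
\max g\le\frac1N\int|g_x|+\frac1{\ell_-}\int g .
\]
Now use $\int\eta u^{1/2}|u_x|\le M^{1/2}\|\eta u_x\|_{L^2}$ and $\int u^{3/2}\le M^{1/2}\|u\|_{L^2}$.

(2) Choose $\kappa<2$ with $\frac{2\pi}3\sqrt\kappa>M$. Put $P:=\max u$ and $s_0:=M/\ell_-$. We may assume that $P>s_0$, since otherwise $\int u^4\le Ms_0^3$. Pointwise,
\[
\kappa u_x^2+u(P^3-u^3)\ge2\sqrt\kappa\,|u_x|\sqrt{u(P^3-u^3)} .
\]
Integrate this inequality, and use the coarea formula, Lemma \ref{count}, and $\int_0^1\sqrt{s(1-s^3)}\,ds=\pi/6$. We obtain
\[
\kappa\int u_x^2+MP^3-\int u^4\ge4\sqrt\kappa\int_{s_0}^P\sqrt{s(P^3-s^3)}\,ds\ge\frac{2\pi}3\sqrt\kappa\,P^3-4\sqrt\kappa\,(s_0P)^{3/2}.
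\]
By the choice of $\kappa$, the difference $\int u^4-\kappa\int u_x^2$ is bounded above independently of $P$.
\end{proof}

\end{document}
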